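\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{theorem}{Theorem}[section]
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\Tot}{\mathrm{Tot}}
\newcommand{\Tor}{\mathrm{Tor}}

\begin{document}
\title{Tensor Algebras and the Cyclic Homology of Crossed Product Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Akbarpour and Khalkhali that the cyclic module of a crossed product by a Hopf algebra $\cH$ is the diagonal of a cylindrical module. We realize the cylindrical module inside a crossed product of two tensor algebras. There its cyclic operators move the last letter of a word to the front, and the isomorphism with the diagonal is multiplication. We then derive the spectral sequence for the cyclic homology of the crossed product, with its $\mathsf E^0$, $\mathsf E^1$ and $\mathsf E^2$ terms, using only the classical Eilenberg--Zilber theorem. The ground ring is arbitrary.
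\end{abstract}
\textbf{Keywords.} Cyclic homology, Hopf algebras, crossed products.

\section{Introduction.}

When a discrete group $G$ acts on an algebra $A$, the cyclic homology of $A\rtimes G$ can be approached through the homology of $G$, by a spectral sequence of Feigin and Tsygan~\cite{ft}. Getzler and Jones~\cite{gj} explained this by exhibiting the cyclic module of $A\rtimes G$ as the diagonal of a cylindrical module. Akbarpour and Khalkhali~\cite{ak} replaced $G$ by any Hopf algebra $\cH$. They constructed a cylindrical module $A\natural\cH$ and proved
\[
\mathsf C_\bullet(A^{op}\rtimes\cH^{cop})\cong\Delta(A\natural\cH),\qquad
\mathsf C_\bullet(A\rtimes\cH)\cong\Delta(A^{op}\natural\cH^{cop}),
\]
the second when the antipode is invertible. From this they obtained the corresponding spectral sequence. Their proof is a computation with iterated coproducts. The closest later work is that of Zhang and Hu~\cite{zh}, who treat all invertible twisting maps and replace the computation by moves on string diagrams and an induction. Both papers quote the cylindrical Eilenberg--Zilber theorem of~\cite{gj}.

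Our proof needs neither the computation nor the diagrams. We form the crossed product of the \emph{tensor algebras} of $A$ and $\cH$. Its homogeneous components are the terms of the cylindrical module, and each of them has a normal form for every ordering of the letters. Each required identity becomes evident in a suitable ordering. For example, the two cyclic operators commute because both composites send $xe$ to $ex$, where $e$ consists of one letter of each kind. The same formula shows that multiplication respects the cyclic operator of the diagonal. Crossed products of tensor algebras are not new~\cite{bm}, and changes of ordering are the iterated twists used in~\cite{zh} and, for bar resolutions, in~\cite{sw}. Our contribution is to let the associativity of this one algebra account for all the relations among them.

Section 2 fixes notation. In Section 3 we construct the cylindrical module, and in Section 4 we identify its diagonal; these two sections use no homological algebra. In Section 5 we obtain the spectral sequence. We include a proof of the cylindrical Eilenberg--Zilber theorem, by the method of acyclic models as in~\cite{hj,gj}. We do not ask the comparison map to be linear in $u$, as it is in~\cite{gj}, so none of its higher terms has to be computed or shown to vanish. Other routes to the spectral sequence of a cylindrical module use the perturbation lemma~\cite{kr} or the homology of categories~\cite{cr}.

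We assume no flatness of $A$ or $\cH$, and the antipode need be invertible only where this is assumed in~\cite{ak}. The formula for $\mathsf E^2$ in~\cite{ak} tacitly requires the coefficient module to be flat over the ground ring, as all the usual ones are. An example in Section 5 shows that it can fail otherwise.

\section{Preliminaries on cylindrical modules and crossed products}

Fix a commutative ring $k$. Algebras are unital, and $\otimes$ is taken over $k$.

The category $\Lambda_\infty$ has objects $[n]$, $n\ge0$. Its morphisms $[m]\to[n]$ are the nondecreasing maps $f:\mathbb Z\to\mathbb Z$ with $f(x+m+1)=f(x)+n+1$. A \emph{paracyclic module} is a contravariant functor from $\Lambda_\infty$ to $k$-modules. Equivalently, it is a simplicial module with an automorphism $\tau$ in each degree $n$ such that
\begin{equation}\label{para}
\partial_0\tau=\partial_n,\quad \sigma_0\tau=\tau^2\sigma_n,\quad
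\partial_i\tau=\tau\partial_{i-1},\quad\sigma_i\tau=\tau\sigma_{i-1}\quad(1\le i\le n).
\end{equation}
The operator $T=\tau^{n+1}$ commutes with all structure maps, and the module is \emph{cyclic} if $T=1$. We write $\mathsf C_\bullet(E)$ for the usual cyclic module $\{E^{\otimes(n+1)}\}$ of an algebra $E$.

A \emph{bi-paracyclic module} $\{X_{p,q}\}$ has commuting paracyclic structures $(\partial_i,\sigma_i,\tau)$ in $p$ and $(\bar\partial_i,\bar\sigma_i,\bar\tau)$ in $q$. Its diagonal $\Delta X=\{X_{n,n}\}$ is paracyclic, with operators $\partial_i\bar\partial_i$, $\sigma_i\bar\sigma_i$, $\tau\bar\tau$. We call $X$ \emph{cylindrical} if $T\bar T=1$; then $\Delta X$ is cyclic.

Let $\cH$ be a Hopf algebra with coproduct $h\mapsto h^{(0)}\otimes h^{(1)}$ and antipode $S$, and let $A$ be a left $\cH$-module algebra. To treat both isomorphisms at once, let $(R,K,\bar S)$ be either of
\begin{enumerate}
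\item[(I)] $(A^{op},\cH^{cop},S)$;
\item[(II)] $(A,\cH,S^{-1})$, when $S$ is invertible.
\end{enumerate}
In both cases $K$ is a bialgebra, equal to $\cH$ as an algebra, and $R$ is a $K$-module algebra. We write the coproduct of $K$ as $g_{(1)}\otimes g_{(2)}$, so that
\[
\bar S(g_{(2)})g_{(1)}=g_{(2)}\bar S(g_{(1)})=\epsilon(g)1 .
\]
The crossed product $R\rtimes K$, which makes sense for any module algebra over a bialgebra, is $R\otimes K$ with the product
\[
(a\otimes g)(a'\otimes g')=a(g_{(1)}\cdot a')\otimes g_{(2)}g'.
\]
The antipode enters Sections 3 and 4 only through the fact that
\begin{equation}\label{rho}
\rho:K\otimes R\to R\otimes K,\qquad \rho(g\otimes a)=g_{(1)}\cdot a\otimes g_{(2)},
\end{equation}
is bijective, with inverse $a\otimes g\mapsto g_{(2)}\otimes\bar S(g_{(1)})\cdot a$.

\section{The Cylindrical Module.}

The tensor algebra $\bT K=\bigoplus_{n\ge0}K^{\otimes n}$ is a bialgebra, each $K^{\otimes n}$ being a tensor product of coalgebras. Multiplication $\bT K\to K$ is a bialgebra map. The diagonal action makes $\bT R$ a $K$-module algebra, and hence a $\bT K$-module algebra. We can therefore form
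\[
\cU=\bT R\rtimes\bT K=\bigoplus_{m,n\ge0}\cU^{m,n},\qquad \cU^{m,n}=R^{\otimes m}\otimes K^{\otimes n}.
\]
We call elements $a\in R=\cU^{1,0}$ and $g\in K=\cU^{0,1}$ \emph{letters}. In this section and the next, juxtaposition is the product of $\cU$, and products taken in $R$ or in $K$ are enclosed in square brackets. Thus $1_R$ and $1_K$ are letters, distinct from the unit of $\cU$, and
\begin{equation}\label{swap}
g\,a=(g_{(1)}\cdot a)\,g_{(2)} .
\end{equation}

\begin{lem}\label{order}
Take the tensor product of $m$ copies of $R$ and $n$ copies of $K$ in any order. Multiplication maps it isomorphically onto $\cU^{m,n}$.
\end{lem}
\begin{proof}
This is the definition when the copies of $R$ come first. By (\ref{swap}), replacing an adjacent pair $R\otimes K$ by $K\otimes R$ composes the multiplication map with the bijection $1\otimes\rho\otimes1$. Every order is reached in this way.
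\end{proof}

Let $\partial_i$ multiply the entries $a_i,a_{i+1}$ of $a_0\cdots a_{m-1}\in R^{\otimes m}$, for $0\le i<m-1$, and let $\sigma_i$ insert $1_R$ after $a_i$, for $0\le i<m$. Extend them to $\cU^{m,n}$ by the identity of $K^{\otimes n}$. Define $\bar\partial_i,\bar\sigma_i$ in the same way on the factor $K^{\otimes n}$. We call all these operators \emph{inner}. They too can be computed in any order of the letters.

\begin{lem}\label{inner}
The unbarred inner operators commute with left and right multiplication by letters of $K$. If $x\in\cU$ has degree $i$ in $R$, and $z\in\cU$, then
\[
\partial_i(x\,a\,a'\,z)=x\,[aa']\,z,\qquad \sigma_i(x\,a\,z)=x\,a\,1_R\,z .
\]
The same holds for the barred operators, with $R$ and $K$ exchanged.
\end{lem}
\begin{proof}
Let $v\in\bT R$ and $y\in\bT K$. Right multiplication by $g$ and left multiplication by $a$ affect only the factor on which the operator in question does not act. The other two multiplications are
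\[
g\,(v\,y)=(g_{(1)}\cdot v)\,g_{(2)}\,y,\qquad (v\,y)\,a=v\,(y_{(1)}\cdot a)\,y_{(2)} .
\]
The first commutes with $\partial_i,\sigma_i$, because the product and unit of $R$ are $K$-linear. The second commutes with $\bar\partial_i,\bar\sigma_i$, because these are coalgebra maps that leave the action on $R$ unchanged.

For the formulas, use Lemma~\ref{order} to move all letters of the other kind to the left end of $x$ and to the right end of $z$. They can then be taken outside the operator, and what remains is its definition.
\end{proof}

From here on the two kinds of letters play symmetric roles. Put $X_{p,q}=\cU^{p+1,q+1}$. By Lemma~\ref{order}, the rules
\begin{equation}\label{rot}
\tau(x\,a)=a\,x\quad(x\in\cU^{p,q+1}),\qquad \bar\tau(x\,g)=g\,x\quad(x\in\cU^{p+1,q})
\end{equation}
define automorphisms of $X_{p,q}$. We complete the list of faces by $\partial_p=\partial_0\tau$ and $\bar\partial_q=\bar\partial_0\bar\tau$.

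\begin{theorem}\label{cyl}
$X$ is a cylindrical module.
\end{theorem}
\begin{proof}
$\bullet$ \emph{The two structures commute.} Barred and unbarred inner operators act on different tensor factors. A barred inner operator $\theta$ satisfies $\theta(xa)=\theta(x)a$ and $\theta(ax)=a\theta(x)$, so it commutes with $\tau$. Symmetrically, unbarred inner operators commute with $\bar\tau$. Finally, for $x\in\cU^{p,q}$,
\[
\tau\bar\tau(x\,a\,g)=a\,g\,x,\qquad \bar\tau\tau(x\,g\,a)=g\,a\,x .
\]
The products $ag$ span $\cU^{1,1}$, and so do the products $ga$. Hence
\begin{equation}\label{key}
\tau\bar\tau(x\,e)=e\,x=\bar\tau\tau(x\,e)\qquad(e\in\cU^{1,1}).
\end{equation}
The last faces are composites of operators already treated.

$\bullet$ \emph{The cylindrical condition.} For $v\in R^{\otimes(p+1)}$ and $y\in K^{\otimes(q+1)}$ we have $T(y\,v)=v\,y$ and $\bar T(v\,y)=y\,v$.

$\bullet$ \emph{Each structure is paracyclic.} By symmetry it suffices to fix $q$. The module $P=\cU^{1,q+1}$ equals both $R\otimes K^{\otimes(q+1)}$ and $K^{\otimes(q+1)}\otimes R$, which makes it a left and a right $R$-module. The actions on $x\in P$ are $\partial_0(ax)$ and $\partial_0(xa)$. They commute, since $\partial_0\partial_1=\partial_0\partial_0$ on $\cU^{3,q+1}$. By Lemma~\ref{inner}, $X_{p,q}=P\otimes R^{\otimes p}$ carries exactly the faces and degeneracies of the Hochschild simplicial module of the bimodule $P$. So the simplicial identities hold.

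For (\ref{para}), evaluate on $x=y\,a_0\cdots a_p$ with $y\in K^{\otimes(q+1)}$:
\begin{align*}
\partial_i\tau x&=a_p\,y\,a_0\cdots[a_{i-1}a_i]\cdots a_{p-1}=\tau\partial_{i-1}x&&(1\le i<p),\\
\partial_p\tau x&=[a_{p-1}a_p]\,y\,a_0\cdots a_{p-2}=\tau\partial_{p-1}x&&(p\ge1),\\
\sigma_i\tau x&=a_p\,y\,a_0\cdots a_{i-1}\,1_R\,a_i\cdots a_{p-1}=\tau\sigma_{i-1}x&&(1\le i\le p),\\
\sigma_0\tau x&=a_p\,1_R\,y\,a_0\cdots a_{p-1}=\tau^2\sigma_px. &&\qedhere
\end{align*}
\end{proof}

To compare with~\cite{ak}, write $(g_0,\dots,g_q\mid a_0,\dots,a_p)$ for $a_0\cdots a_p\,g_0\cdots g_q$. Applying $\rho^{-1}$ and $\rho$ in (\ref{rot}), we find that $\tau$ and $\bar\tau$ send this element to
\begin{gather}
\big(g_{0(2)},\dots,g_{q(2)}\mid \bar S[g_{0(1)}\cdots g_{q(1)}]\cdot a_p,\,a_0,\dots,a_{p-1}\big),\label{coord}\\
\big(g_{q(p+2)},g_0,\dots,g_{q-1}\mid g_{q(1)}\cdot a_0,\dots,g_{q(p+1)}\cdot a_p\big),\notag
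\end{gather}
respectively. These are the operators of~\cite[Section 3]{ak}, where the names $p,q$ are exchanged and, in case (I), the $a_i$ are listed from right to left. Thus $X=A\natural\cH$ in case (I), and $X=A^{op}\natural\cH^{cop}$ in case (II).

\section{The Diagonal and the Cyclic Module of the Crossed Product.}

Identify $R\rtimes K$ with $\cU^{1,1}$ by $a\otimes g\mapsto a\,g$.

\begin{theorem}\label{diag}
Multiplication in $\cU$,
\[
\phi(e_0\otimes\dots\otimes e_n)=e_0\cdots e_n,
\]
is an isomorphism of cyclic modules $\mathsf C_\bullet(R\rtimes K)\to\Delta X$. That is,
\[
\mathsf C_\bullet(A^{op}\rtimes\cH^{cop})\cong\Delta(A\natural\cH)
\]
for every Hopf algebra $\cH$, and $\mathsf C_\bullet(A\rtimes\cH)\cong\Delta(A^{op}\natural\cH^{cop})$ if $S$ is invertible.
\end{theorem}
\begin{proof}
The map is bijective by Lemma~\ref{order}, and it respects the cyclic operators by (\ref{key}). By (\ref{para}), every face and degeneracy is obtained from the zeroth one by conjugating with cyclic operators. For the zeroth ones, (\ref{swap}) and Lemma~\ref{inner} give
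\begin{align*}
\partial_0\bar\partial_0(a\,g\,a'\,g'\,z)&=[a(g_{(1)}\cdot a')]\,[g_{(2)}g']\,z,\\
\sigma_0\bar\sigma_0(a\,g\,z)&=a\,1_R\,g\,1_K\,z=a\,g\,1_R\,1_K\,z .
\end{align*}
These are the product and the unit of $R\rtimes K$.
\end{proof}

The explicit map of~\cite[Section 4]{ak} is $T\phi$, which amounts to reading $e_0\cdots e_n$ with the letters of $K$ first. It is an isomorphism as well, since $T$ is an automorphism of $X$.

\section{Cyclic Homology of the Crossed Product.}

A \emph{mixed complex} is a nonnegatively graded module $V$ with anticommuting differentials $b$ and $B$ of degrees $-1$ and $1$. Let $u$ have degree $-2$. For a graded $k[u]$-module $W$ put $V\boxtimes W=V[[u]]\otimes_{k[u]}W$, and let $HC_\bullet(V;W)$ be its homology for $b+uB$. Hochschild, cyclic, negative and periodic homology correspond to $W=k$, $k[u^{\pm1}]/uk[u]$, $k[u]$ and $k[u^{\pm1}]$. We shall use the following standard fact.

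\begin{lem}\label{cone}
Let $V,V'$ be mixed complexes, and let $f=\sum_{j\ge0}u^jf_j$ be a chain map $V[[u]]\to V'[[u]]$. If $f_0$ is a homotopy equivalence for $b$, then $f$ induces an isomorphism on $HC_\bullet(-;W)$ for every $W$.
\end{lem}
\begin{proof}
Let $D$ be the differential of the cone of $f$, and let $h$ contract the cone of $f_0$. Then $Dh+hD=1+O(u)$ is invertible and commutes with $D$. So $h(Dh+hD)^{-1}$ is a $k[u]$-linear contraction of the cone of $f$, and it survives tensoring with $W$.
\end{proof}

In degree $n$ of a paracyclic module, put $t=(-1)^n\tau$, $N=1+t+\dots+t^n$, $s=\tau\sigma_n$, $b=\sum_{i\le n}(-1)^i\partial_i$ and $b'=\sum_{i<n}(-1)^i\partial_i$. The usual identities
\[
b(1-t)=(1-t)b',\qquad b'N=Nb,\qquad b's+sb'=1
\]
(see~\cite[Section 2.1]{lo}) follow from (\ref{para}) and the simplicial identities, without $T=1$. To work with unnormalized chains we use the familiar device of replacing $s$ by $s'=sb's$, a contraction of $b'$ with square zero (compare~\cite{po}). Since $(1-t)N=1-T$, the operator $B=(1-t)s'N$ satisfies
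\[
B^2=0,\qquad bB+Bb=1-T .
\]
It differs from Connes' operator $(1-t)sN$ by $(1-t)s^2b'N$, whose image is degenerate. The two therefore agree on normalized chains. As normalization is a homotopy equivalence for $b$, Lemma~\ref{cone} shows that our choice does not affect cyclic homology.

For a bi-paracyclic module $Y$, multiply $\bar b$ and $\bar B$ by $(-1)^p$ on $Y_{p,q}$, so that they anticommute with $b$ and $B$. Following~\cite{gj}, give $\Tot_nY=\bigoplus_{p+q=n}Y_{p,q}$ the operators $b+\bar b$ and $B+T\bar B$. Both have square zero, and their anticommutator is $(1-T)+T(1-\bar T)=1-T\bar T$. On $\Delta Y$ the anticommutator of $b$ and $B$ is also $1-T\bar T$.

\begin{prop}[Getzler--Jones]\label{ez}
If $Y$ is cylindrical, then $HC_\bullet(\Tot\,Y;W)\cong HC_\bullet(\Delta Y;W)$ for every $W$.
\end{prop}
\begin{proof}
Write $b,B$ for the two operators on either side. The classical Eilenberg--Zilber theorem~\cite[Satz 2.9]{dp} gives a natural homotopy equivalence $f_0:(\Tot\,Y,b)\to(\Delta Y,b)$ for bisimplicial modules $Y$. Put $f_{-1}=0$. By Lemma~\ref{cone} it suffices to find maps $f_j$ of degree $2j$, for $j\ge1$, such that
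\[
bf_j-f_jb=c_j,\qquad\text{where } c_j=f_{j-1}B-Bf_{j-1}.
\]
We construct them inductively, as natural maps on \emph{all} bi-paracyclic modules. Given $f_0,\dots,f_{j-1}$, we have
\[
bc_j+c_jb=f_{j-1}(1-T\bar T)-(1-T\bar T)f_{j-1}+c_{j-1}B+Bc_{j-1}=0 .
\]
Indeed, the first two terms cancel by naturality, since $T\bar T$ is an endomorphism of $Y$, and the last two cancel because $B^2=0$.

Now define $f_j$ on $Y_{p,q}$ by induction on $p+q$. Let $F$ be the free bi-paracyclic module on one generator $\iota\in F_{p,q}$. As a simplicial module, $\Delta F=k[L^p\times L^q]$, where
\[
L^p_n=\mathrm{Hom}_{\Lambda_\infty}([n],[p])=\{x_0\le\dots\le x_n\le x_0+p+1\}\subset\mathbb Z^{n+1}.
\]
So $L^p$ is the union of the simplices with vertex sets $\{i,\dots,i+p+1\}$, $i\in\mathbb Z$. If these are added one at a time, moving outwards from $i=0$, each meets the union of the earlier ones in a single nonempty face. Hence $L^p$ is contractible, and $\Delta F$ has no homology in positive degrees.

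The element $z=c_j\iota+f_jb\iota$ is already defined and has positive degree. It is a cycle, since $bz=-c_jb\iota+(f_jb+c_j)b\iota=0$. Choose $f_j\iota$ with boundary $z$. By Yoneda's lemma this defines $f_j$ naturally on $Y_{p,q}$, with the required property.
\end{proof}

Together with Theorem~\ref{diag} this gives the following.

\begin{theorem}\label{tot}
$HC_\bullet(\Tot\,X;W)\cong HC_\bullet(R\rtimes K;W)$ for every $W$.
\end{theorem}

We next identify the complexes $(X_{p,\bullet},\bar b)$. The algebra $\cU$ is no longer needed, and juxtaposition now denotes products in $\cH$ and its actions on bimodules. Put $M_p=X_{p,0}$. By the proof of Theorem~\ref{cyl}, $X_{p,\bullet}$ is the Hochschild complex of $\cH$ with coefficients in the bimodule $M_p$, where
\[
h\,(g\mid a_0,\dots,a_p)\,h'=(h_{(p+2)}gh'\mid h_{(1)}\cdot a_0,\dots,h_{(p+1)}\cdot a_p).
\]
Make $M_p$ a left $\cH$-module by $h\triangleright x=h^{(1)}xS(h^{(0)})$. In cases (I) and (II) these are the two actions of~\cite[Section 5]{ak}, where $M_\bullet$ is denoted $(A^{op})^\natural_{\cH^{cop}}$ and $A^\natural_\cH$.

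Let $C_q(\cH,M_p)=\cH^{\otimes q}\otimes M_p$ be the bar complex, with homology $H_q(\cH,M_p)$. Its differential $\delta$ is the alternating sum of the faces that apply $\epsilon$ to $g_1$, multiply $g_i$ by $g_{i+1}$, and let $g_q$ act by $\triangleright$. As in~\cite{ak}, we use the Hopf algebra form of Mac Lane's isomorphism. Writing $y^{(j)}=g_1^{(j)}\cdots g_q^{(j)}$, it is
\begin{align*}
\beta(x\otimes g_1\otimes\dots\otimes g_q)&=(g_1^{(1)},\dots,g_q^{(1)}\mid xy^{(0)}),\\
\beta^{-1}(g_1,\dots,g_q\mid x)&=xS(y^{(0)})\otimes g_1^{(1)}\otimes\dots\otimes g_q^{(1)} .
\end{align*}
It respects the zeroth face by the counit axiom, the middle faces because the coproduct is multiplicative, and the last face because $h^{(1)}\triangleright(xh^{(0)})=hx$. So $\beta$ carries $\bar b$ to $\pm\delta$.

We transport the unbarred operators by $\beta$. The inner ones are unchanged. Substituting $\beta^{-1}$ in (\ref{coord}) and cancelling one product $S(y^{(1)})y^{(2)}$, we find that $\tau$ sends $(g_1,\dots,g_q\mid g\mid a_0,\dots,a_p)$ to
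\begin{align*}
&\big(g_1^{(1)},\dots,g_q^{(1)}\mid g^{(0)}\mid S(g^{(1)}S(y^{(0)})y^{(2)})\cdot a_p,\,a_0,\dots,a_{p-1}\big)&&\text{in case (I)},\\
&\big(g_1,\dots,g_q\mid g^{(1)}\mid S^{-1}(g^{(0)})\cdot a_p,\,a_0,\dots,a_{p-1}\big)&&\text{in case (II)},
\end{align*}
in agreement with~\cite{ak}.

\begin{prop}
With these operators, $H_q(\cH,M_\bullet)$ is a cyclic module for every $q\ge0$. For $q=0$ it is the module of coinvariants, that is, the equivariant cyclic module $C^{\cH^{cop}}_\bullet(A^{op})$ or $C^\cH_\bullet(A)$ of~\cite{ak}.
\end{prop}
\begin{proof}
The operators commute with $\delta$ by Theorem~\ref{cyl}. Since $1-\bar T=\bar b\bar B+\bar B\bar b$, the operator $T=\bar T^{-1}$ induces the identity on homology.
\end{proof}

\begin{theorem}\label{ss}
For every $W$, the complex $\Tot\,X\boxtimes W$, whose homology is $HC_\bullet(R\rtimes K;W)$, has a filtration whose spectral sequence begins with
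\[
\mathsf E^0_{pq}=\big(C_q(\cH,M_\bullet)\boxtimes W\big)_p,\qquad d^0=\pm\delta,\qquad d^1=b+uB .
\]
If $W$ is flat over $k$, then
\[
\mathsf E^1_{pq}=\big(H_q(\cH,M_\bullet)\boxtimes W\big)_p,\qquad
\mathsf E^2_{pq}=HC_p\big(H_q(\cH,M_\bullet);W\big).
\]
The spectral sequence converges strongly if $W$ is bounded below, in particular for Hochschild and cyclic homology. It converges conditionally, in the sense of~\cite{bo}, for negative and periodic homology.
\end{theorem}
\begin{proof}
In total degree $n$, let $\mathsf F_p$ be the direct summand coming from the $X_{\bullet,q}$ with $q\ge n-p$. The three parts of the differential
\[
\bar b+(b+uB)+uT\bar B
\]
change $q$ by $-1,0,1$, so they lower $n-q$ by $0,1,2$. With $\beta$, this gives $\mathsf E^0$, $d^0$ and $d^1$.

In degree $n$, $\mathsf F_n$ is the whole module. If $W$ is bounded below, then $V\boxtimes W=V\otimes W$, and the filtration is finite in each degree. For $W=k[u]$ or $k[u^{\pm1}]$, each degree of the complex is the product of its components over $q$, so the filtration is complete. This proves the assertions about convergence.

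The formulas for $\mathsf E^1$ and $\mathsf E^2$ hold whenever $V\mapsto V\boxtimes W$ is exact. This is clear for the four usual modules $W$. For any $k$-flat $W$, it suffices to show that $\Tor_1^{k[u]}(V[[u]],W)=0$, since $V\mapsto V[[u]]$ is exact. As $u$ acts bijectively on $V[[u]]/V[u]$, both this quotient and $V[u]$ have the form $Q\otimes\Omega$, with $Q$ a graded $k$-module and $\Omega=k[u^{\pm1}]$ or $k[u]$. For such modules
\[
\Tor_1^{k[u]}(Q\otimes\Omega,W)=\Tor_1^k(Q,\Omega\otimes_{k[u]}W)=0 .\qedhere
\]
\end{proof}

The flatness hypothesis cannot be omitted from the formula for $\mathsf E^2$. Take $k=A=\mathbb Z$, $\cH=\mathbb Z[G]$ with $|G|=2$, and $W=\mathbb Z/2$ in degree $0$. Then $H_q(\cH,M_\bullet)$ is the constant cyclic module $H_q(G,\mathbb Z)^{\oplus2}$, so $HC_p(H_q(\cH,M_\bullet);W)=0$ whenever $p+q=2$. But $HC_2(\mathbb Z[G];W)=HH_2(\mathbb F_2[G])\ne0$.

As an application we recover~\cite[Proposition 5.3]{ak}, with no appeal to convergence.

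\begin{prop}
If $k$ is a field and $\cH$ is semisimple, then for every $W$
\[
HC_\bullet(R\rtimes K;W)\cong HC_\bullet\big(H_0(\cH,M_\bullet);W\big).
\]
\end{prop}
\begin{proof}
The projection $\Tot\,X\to H_0(\cH,M_\bullet)$ is a map of mixed complexes. Since $H_q(\cH,M_p)=0$ for $q>0$, it is a quasi-isomorphism for $b$, and hence, over a field, a homotopy equivalence. Apply Lemma~\ref{cone} and Theorem~\ref{tot}.
\end{proof}

\end{document}
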